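# One splitting ratio suffices: a sharp generation theorem for processes in metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombo and Guerra proved that a stable local flow generates a Lipschitz process if it satisfies a Dini estimate at every splitting ratio $1:k$. We show that the ratios $1:1$ and $1:2$ suffice, the second with no rate. On invariant domains, we show that a Dini estimate at a single ratio $\theta:(1-\theta)$ suffices exactly when $\ln\theta/\ln(1-\theta)$ is irrational. In that result, stability and time regularity are assumed only in weak forms that are also necessary. We classify all families of splitting rules that suffice, and we show that the Dini condition cannot be relaxed.

## 1. Known results

Throughout, $(X,d)$ is a complete metric space and $0<\delta\le T$. Intervals of time are closed subintervals of $[0,T]$. A map from time $s$ to time $t$ is written $F_{s,t}$, or $F_I$ with $I=[s,t]$. A nondecreasing function $\omega\ge0$ is *Dini* if $\int_0^\delta\omega(\xi)\,d\xi/\xi<\infty$.

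A *process* on sets $D_t\subset X$ is a family $P_{s,t}:D_s\to D_t$, $s\le t$, with $P_{s,s}=\mathrm{id}$ and $P_{r,t}P_{s,r}=P_{s,t}$. It is *Lipschitz* if, for some $L\ge1$ and $M$,
$$d(P_{s,t}u,P_{s,t}w)\le L\,d(u,w),\qquad d(P_{s,t}u,u)\le M(t-s).\tag{1}$$
The composition law then makes it Lipschitz in $(s,t,u)$. It is *tangent* to $F$ if $d(P_Iu,F_Iu)=o(|I|)$, uniformly in $u$ and in the position of $I$.

A *local flow* on a closed set $\mathcal D$ is a family $F_{s,t}:\mathcal D\to X$, $0\le t-s\le\delta$, with $F_{s,s}=\mathrm{id}$, which is continuous in $(s,t,u)$ and uniformly Lipschitz in $(t,u)$. The *uniform polygonal* $F^\varepsilon_{s,t}$ is the composition along the times $s,s+\varepsilon,s+2\varepsilon,\dots,t$, where the last step may be shorter. Let $\mathcal D^j_s$ be the set of $u\in\mathcal D$ for which every composition of $j$ consecutive uniform polygonals starting at time $s$ is defined and lies in $\mathcal D$.

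**Theorem (Colombo–Guerra [CG, Theorem 2.5]).** *Let $F$ be a local flow and let $\omega$ be Dini. Suppose that, whenever the left sides are defined,*
$$d\big(F_{s+\tau,s+(k+1)\tau}F_{s,s+\tau}u,\;F_{s,s+(k+1)\tau}u\big)\le k\tau\,\omega(\tau)\tag{H$_k$}$$
*for **every** $k\ge1$, and*
$$d(F^\varepsilon_{s,t}u,F^\varepsilon_{s,t}w)\le L\,d(u,w)\tag{U}$$
*for every $\varepsilon$. Then, on some sets $D_t\supset\mathcal D^3_t$, there is a unique Lipschitz process with*
$$d(P_Iu,F_Iu)\le\frac{2L}{\ln2}\,|I|\int_0^{|I|}\frac{\omega(\xi)}{\xi}\,d\xi .\tag{2}$$

Colombo and Guerra show by an example that (H$_1$) alone is not enough. On this basis they describe the hypothesis for all $k$ as necessary [CG, §2.1 and Remark 4.5]. Their theorem is still the tool used in [CGT].

The closest parallel theory is that of sewing lemmas [G, FP, FPM, B]. Brault and Lejay [BL] treat nonlinear almost flows, and Curry and Manchon [CM] treat families of metric spaces. These results bound $d(F_{r,t}F_{s,r}u,F_{s,t}u)$ for all triples $s<r<t$, hence at all ratios. The theorem of [CM] also assumes a Lipschitz bound along all partitions. The product formulas of [KW, HZ] concern two semigroups, where a commutator bound controls every ratio $1:k$ by telescoping. I know of no earlier generation theorem of this kind that uses only finitely many ratios.

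## 2. New results

### 2.1 A necessary and sufficient condition

Fix closed sets $D_t\subset X$. A *scheme* is any family of maps $F_{s,t}:D_s\to D_t$, $0\le t-s\le\delta$, with $F_{s,s}=\mathrm{id}$. No continuity or measurability is assumed.

For a partition $\mathcal P=\{t_0<\dots<t_N\}$ of mesh at most $\delta$, let $F_{\mathcal P}=F_{t_{N-1},t_N}\cdots F_{t_0,t_1}$. We also regard $\mathcal P$ as a set of intervals. A *chain* along $\mathcal P$ is a sequence $w_i\in D_{t_i}$, and
$$\operatorname{cost}(w)=\sum_{i=1}^N d(F_{t_{i-1},t_i}w_{i-1},w_i).$$

A *rule* is a vector $\mathbf p=(p_1,\dots,p_m)$ with $m\ge2$, $p_i>0$ and $\sum p_i=1$. Put $\bar p=\max p_i$. Let $\mathbf pI$ be the partition of $I$ into consecutive pieces of lengths $p_i|I|$. Let $\mathbf p^nI$ be obtained by splitting all pieces in this way $n$ times. Similar self-similar partitions appear in [K]. Define
$$\omega_{\mathbf p}(\ell)=\sup_{0<|I|\le\ell}\ \sup_u\frac{d(F_Iu,F_{\mathbf pI}u)}{|I|}.$$
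A family $\mathcal R$ of rules is *lattice* if all entries of all its rules are integer powers of one number $\rho\in(0,1)$. Otherwise it is *non-lattice*.

**Theorem 1.** *Let $\mathcal R$ be non-lattice, let $\mathbf p\in\mathcal R$, and let $F$ be a scheme for which $\omega_{\mathbf p}$ is Dini. Then $F$ is tangent to a Lipschitz process on $(D_t)$ **if and only if** the following three conditions hold.*

**(C)** *For each $\mathbf q\in\mathcal R$, $\omega_{\mathbf q}(\ell)\to0$ as $\ell\to0$.*

**(T)** *There are $M$ and a function $\sigma$ with $\sigma(0+)=0$ such that, for $s\le r\le t$ and small $t-s$,*
$$d(F_{s,t}u,F_{s,r}u)\le M(t-r)+(t-s)\,\sigma(t-s).$$

**(S)** *There are $L\ge1$ and $\varepsilon_n\to0$ with the following property for infinitely many $n$. If $\mathcal P=\{t_0<\dots<t_N\}$ consists of consecutive points of $\mathbf p^n[0,T]$, then every $u\in D_{t_0}$ and every chain $w$ along $\mathcal P$ satisfy*
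$$d(F_{\mathcal P}u,w_N)\le L\big(d(u,w_0)+\operatorname{cost}(w)\big)+\varepsilon_n.$$

*In that case the process is unique and satisfies (1) with these $L$ and $M$. Moreover, for every partition $\mathcal P$ of any $[s,t]$ with mesh at most $\delta$,*
$$d(F_{\mathcal P}u,P_{s,t}u)\le L\sum_{I\in\mathcal P}|I|\,\Omega(|I|),\qquad \Omega(\ell):=\sum_{n\ge0}\omega_{\mathbf p}(\bar p^{\,n}\ell).\tag{3}$$

The Dini condition gives $\Omega(0+)=0$. If $\mathcal R=\{\mathbf p\}$, then (C) is automatic.

Condition (S) is the usual stability under perturbations of numerical analysis [St], relaxed by an error that may vanish arbitrarily slowly. It concerns only one sequence of grids, and it allows the maps $F_I$ to be discontinuous. For $\mathbf p=(\frac12,\frac12)$ it follows from (U), by Lemma 7 below.

**Corollary 2.** *Let $F$ be a local flow with closed sets $D_t\subset\mathcal D$ such that $F_{s,t}D_s\subset D_t$, as in condition (D) of [CG]. Then $F$ is tangent to a unique Lipschitz process on $(D_t)$ in each of the following cases.*

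1. *(U) and (H$_1$) hold with $\omega$ Dini, and $\omega_{(\theta,1-\theta)}(0+)=0$ for one $\theta\in(0,1)\setminus\{\frac12\}$.*
2. *(H$_k$) holds with $\omega$ Dini for **one** $k\ge2$, and the compositions along consecutive points of the grids $\mathbf p^n[0,T]$, $\mathbf p=(\frac1{k+1},\frac k{k+1})$, are uniformly Lipschitz. The latter holds, for example, if $\operatorname{Lip}F_I\le e^{c|I|}$.*

As a special case, let $F(t):X\to X$, $t\ge0$, be nonexpansive maps with $F(0)=\mathrm{id}$ and $d(F(t)u,F(t')u)\le M|t-t'|$. By (3), **the single identity $F(3t)=F(2t)F(t)$ implies the full semigroup law.** The identity $F(2t)=F(t)^2$ does not.

### 2.2 Non-invariant domains and non-Lipschitz flows

**Theorem 3.** *Let $\mathcal D$ be closed, and let $F_{s,t}:\mathcal D\to X$, $0\le t-s\le\delta$, be continuous in $(s,t,u)$, with $F_{s,s}=\mathrm{id}$. Suppose that, whenever the left sides are defined,*
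$$d(F_Iu,u)\le\mu(|I|),\qquad d(F^\varepsilon_{s,t}u,F^\varepsilon_{s,t}w)\le\psi(d(u,w)),$$
$$d(F_Iu,F_I^{|I|/q}u)\le\Delta_q(|I|)\quad(q=2,3).$$
*Here $\mu,\psi,\Delta_2,\Delta_3$ are nondecreasing, $\mu$ is Dini, $\psi(0+)=0$, and*
$$\int_0^\delta\frac{\psi(\Delta_2(\ell))}{\ell^2}\,d\ell<\infty,\qquad \psi(\Delta_3(\ell))=o(\ell).$$
*Then $P_{s,t}u=\lim_{\varepsilon\to0}F^\varepsilon_{s,t}u$ exists uniformly for $s\le t$ and $u\in\mathcal D^2_s$. It is a process on some sets $D_t$ with $\mathcal D^3_t\subset D_t\subset\mathcal D^2_t$, and*
$$d(P_Iu,F_Iu)\le\sum_{n\ge0}2^n\psi\big(\Delta_2(2^{-n}|I|)\big).\tag{4}$$

This allows Hölder continuity in time. It also allows Hölder stability $\psi(x)=Lx^\gamma$ when $\Delta_q(\ell)=O(\ell^a)$ and $a\gamma>1$.

**Corollary 4.** *The Colombo–Guerra theorem, including its statement about domains, remains true if "(H$_k$) for every $k$" is replaced by: (H$_1$) holds, and the left side of (H$_2$) is $o(\tau)$ uniformly. The constant $2L/\ln2$ in (2) can be replaced by $L/(2\ln2)$.*

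### 2.3 Sharpness

**Theorem 5.** *Let $X=D_t=\mathbb R$ and $T=\delta=1$. In each of the following cases there is a scheme of translations $F_Iu=u+f(|I|)$ with the stated properties whose uniform polygonals diverge.*

1. *$\mathcal R$ is any lattice family, $f$ is Lipschitz, and $\omega_{\mathbf q}\equiv0$ for all $\mathbf q\in\mathcal R$.*
2. *$\omega$ is any nonnegative nondecreasing function that is not Dini, $f$ is Lipschitz, and $\omega_{(\theta,1-\theta)}\le\omega$ for all $\theta$.*
3. *$\mathbf p$ is any rule, $\alpha\in(0,1)$ is arbitrary, $f$ is $\alpha$-Hölder, and $\omega_{\mathbf p}\equiv0$.*

*None of these schemes is tangent to a Lipschitz process.*

Translations satisfy (S) and (U) with $L=1$. So the non-lattice condition and the Dini condition in Theorem 1 are both sharp, and no single rule can replace the two rules in Theorem 3.

## 3. The propagation lemma

Successive refinement produces a process that is close to $F$ on one countable family of intervals,
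$$\mathcal T=\bigcup_n\mathbf p^n[0,T].$$
The main difficulty is to pass from $\mathcal T$ to all intervals. The lemma below does this.

For scalar autonomous schemes with zero defect, the corresponding fact is the Choquet–Deny theorem [CD], which suggested the non-lattice condition. Here we have only inequalities, and no regularity in the left endpoint.

All $o(\cdot)$ terms refer to lengths tending to zero and are uniform in position.

**Lemma 6.** *Let $\mathcal R$ be non-lattice and $\mathbf p\in\mathcal R$. Let $E\ge0$ be a function on all sufficiently short intervals that vanishes on points. Suppose:*

- *(a) $|E([s,t])-E([s,r])|\le A(t-r)+o(t-s)$, uniformly for $s\le r\le t$;*
- *(b) for each $\mathbf q\in\mathcal R$, $E(I)\le\sum_{J\in\mathbf qI}E(J)+o(|I|)$;*
- *(c) $E(K)=o(|K|)$ for $K\in\mathcal T$.*

*Then $E(I)=o(|I|)$ for all intervals $I$.*

**Proof.** Put $h(y,\ell)=E([y,y+\ell])/\ell$ and $H=\limsup_{\ell\to0}\sup_yh(y,\ell)$. By (a) with $r=s$, we have $H\le A$. Suppose that $H>0$.

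For $0<\ell'\le\ell$, condition (a) gives
$$|h(y,\ell)-h(y,\ell')|\le\big(A+h(y,\ell')\big)\Big(1-\frac{\ell'}{\ell}\Big)+o(1)\le2A\Big(1-\frac{\ell'}\ell\Big)+o(1).\tag{5}$$
Call a partition $\{[b_j,b_j+a_j]\}$ of $[0,1]$ *admissible* if it arises from finitely many splittings by rules in $\mathcal R$. For each fixed admissible partition, iterating (b) gives
$$h(y,\ell)\le\sum_ja_j\,h(y+b_j\ell,a_j\ell)+o(1).\tag{6}$$

**Step 1: $h$ is small near $\mathcal T$.** Call $[z,z+k]\in\mathcal T$ *inner* if $z+2k\le T$. The $\mathbf p$-pieces of an inner interval are inner. Call a sequence of intervals $[y_n,y_n+\ell_n]$ *close* if there are inner intervals $K_n=[z_n,z_n+k_n]$ with
$$k_n\to0,\qquad |y_n-z_n|+|\ell_n-k_n|=o(k_n).$$
Let $\varphi\le A$ be the supremum of $\limsup h(y_n,\ell_n)$ over all close sequences.

Given a close sequence, put
$$\tilde\ell_n=k_n+(z_n-y_n)/p_1,\qquad J_n=[y_n,y_n+\tilde\ell_n].$$
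Since $K_n$ is inner, $J_n\subset[0,T]$ for large $n$. By (5), $h(y_n,\ell_n)-h(y_n,\tilde\ell_n)\to0$.

For each $i$, the $i$-th pieces of $\mathbf pJ_n$ form a close sequence. The second piece starts at
$$y_n+p_1\tilde\ell_n=z_n+p_1k_n,$$
which is exactly where the second piece of $\mathbf pK_n$ starts. So $h$ tends to zero on the second pieces, by (5) and (c). Now (6) gives $\varphi\le(1-p_2)\varphi$, hence $\varphi=0$.

Consequently there is $r\in(0,1)$ such that
$$h(y,\ell)\le H/2\quad\text{if } [z,z+k]\text{ is inner},\ \ k\le r,\ \ |y-z|\le rk,\ \ |\ell-k|\le rk.\tag{7}$$
Indeed, otherwise there would be a close sequence along which $h>H/2$.

**Step 2: a fixed gain at every small scale.** We claim that there is $c>0$ with the following property for all small $\ell$.

$(*)$ *If $[x,x+4\ell]\subset[0,T]$, then $[x,x+3\ell]$ contains an interval $B$ with $|B|\ge c\ell$ such that $h(y,\ell)\le H-c$ for all $y\in B$.*

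Let $\Sigma$ be the set of finite products of entries of rules in $\mathcal R$, and let $S=-\ln\Sigma$. Since $\mathcal R$ is non-lattice, the group $S-S$ is dense in $\mathbb R$. So there are $v,v+e\in S$ with $e>0$ arbitrarily small. The semigroup $S$ contains $nv+je$ for $n\ge1$ and $0\le j\le n$. Hence every sufficiently large real number is within $e$ of $S$.

It follows that there is $a_0\in(0,\frac14]$ such that each $a\in(0,a_0]$ satisfies $|a'-a|<ra$ for some $a'\in\Sigma$. Put $a_*=a_0\min_i p_i$. By compactness, a finite set $\Sigma_0\subset\Sigma$ supplies such an $a'$ for every $a\in[a_*,a_0]$. For each $a'\in\Sigma_0$, fix an admissible partition having a piece $[b',b'+a']$.

Given $x$ and $\ell$, follow nested intervals of $\mathcal T$ containing $x+2\ell$ until the length is first at most $a_0\ell$. This gives $[z,z+a\ell]\in\mathcal T$ with $a\in[a_*,a_0]$. It is inner because $z+2a\ell\le x+4\ell$. Choose $a'\in\Sigma_0$ for this $a$, and put
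$$B=\{y:\ |y+b'\ell-z|\le ra\ell\}\subset[x,x+3\ell].$$
For $y\in B$ and small $\ell$, (7) gives $h(y+b'\ell,a'\ell)\le H/2$. Apply (6), bounding $h$ on the other pieces by $H+o(1)$:
$$h(y,\ell)\le H-a'H/2+o(1).$$
Only finitely many partitions occur, so the error is uniform. Thus $(*)$ holds with $c=\min\{2ra_*,\ \tfrac14H\min\Sigma_0\}$.

**Step 3: averaging over the right endpoint.** Fix $\eta\in(0,\frac12)$ with $4A\eta<c^2/24$. Then fix $n$ with $\bar p^{\,n}\le\eta/12$, and write $\mathbf p^n[0,1]=\{[b_j,b_j+a_j]\}$.

Let $[s,s+\ell]$ be any short interval, and let $\lambda\in\Lambda=[(1-\eta)\ell,\ell]$. Apply (5) to replace $\ell$ by $\lambda$, then apply (6), and then apply (5) to each piece. Uniformly in $\lambda$,
$$h(s,\ell)\le\sum_ja_j\,h(s+b_j\lambda,\,a_j\ell)+4A\eta+o(1).\tag{8}$$
All intervals occurring here lie in $[s,s+\ell]$.

Call $j$ *central* if $\frac14\le b_j\le\frac34$. The central pieces cover $[\frac14+\bar p^{\,n},\frac34]$, so their total length is at least $\frac14$.

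Let $\lambda$ be uniformly distributed in $\Lambda$, and let $j$ be central. Then $s+b_j\lambda$ is uniformly distributed in an interval $Y_j$ of length $b_j\eta\ell\ge3a_j\ell$. At least half of $Y_j$ can be covered by nonoverlapping windows $[x,x+3a_j\ell]\subset Y_j$. Each window satisfies $x+4a_j\ell\le s+\ell\le T$.

Apply $(*)$ at length $a_j\ell$ in each window, and let $B_j$ be the union of the resulting intervals. Then $s+b_j\lambda\in B_j$ with probability at least $c/6$. Taking expectations, we find $\lambda\in\Lambda$ with
$$\sum_{j\text{ central}}a_j\,\mathbf 1_{B_j}(s+b_j\lambda)\ge c/24.$$
Each $B_j$ is a finite union of intervals, so no measurability of $h$ is used. For this $\lambda$, (8) gives
$$h(s,\ell)\le H-c^2/24+4A\eta+o(1).$$
This is uniform in $s$ and contradicts the definition of $H$. ∎

## 4. Proof of Theorem 1

### Necessity and uniqueness

Let $P$ be a tangent Lipschitz process, and put
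$$\beta(\ell)=\sup_{0<|I|\le\ell}\ \sup_u\frac{d(P_Iu,F_Iu)}{|I|},$$
so that $\beta(0+)=0$. Let $w$ be a chain along a partition $\mathcal P$ of $[s,t]$ with mesh at most $\ell$. Telescoping through the points $P_{t_i,t}w_i$ gives
$$d(P_{s,t}u,w_N)\le L\big(d(u,w_0)+\operatorname{cost}(w)\big)+L(t-s)\beta(\ell).$$
Taking $w$ to be the exact orbit of $u$ gives
$$d(P_{s,t}u,F_{\mathcal P}u)\le L(t-s)\beta(\ell).\tag{9}$$
So $P$ is the limit of the polygonals, and is therefore unique.

Adding the two estimates gives (S) with $\varepsilon_n=2LT\beta(\bar p^{\,n}T)$. Estimate (9) gives $\omega_{\mathbf q}\le(1+L)\beta$, hence (C). Finally, (1) gives (T) with $\sigma=2\beta$.

### Sufficiency

Let $G_n$ be the set of points of $\mathbf p^n[0,T]$. The union $G=\bigcup G_n$ is dense. For large $n$ and $s\le t$ in $G_n$, let $F^{(n)}_{s,t}$ be the composition along $G_n\cap[s,t]$.

**Step 1: a process on $G$.** This is a version of the refinement argument in [KW, CG, FP].

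We first claim that, for each $I$, $u$ and $n$, there is a chain along $\mathbf p^nI$ from $u$ to $F_Iu$ with cost at most
$$|I|\sum_{i<n}\omega_{\mathbf p}(\bar p^{\,i}|I|).$$
This is trivial for $n=0$. To pass from $n$ to $n+1$, concatenate such chains over the pieces of $\mathbf pI$. This gives a chain from $u$ to $F_{\mathbf pI}u$ of cost at most $|I|\sum_{i=1}^n\omega_{\mathbf p}(\bar p^{\,i}|I|)$. Replacing its last point by $F_Iu$ adds at most $|I|\omega_{\mathbf p}(|I|)$, which proves the claim.

Now let $s\le t$ lie in $G_j$, with $j$ large. Concatenate these chains over the intervals of $G_j\cap[s,t]$. For every $n\ge j$ for which (S) holds, we obtain
$$d(F^{(n)}_{s,t}u,F^{(j)}_{s,t}u)\le L(t-s)\,\Omega(\bar p^{\,j}T)+\varepsilon_n.\tag{10}$$
Use this for two indices $j,j'$ and let $n\to\infty$. It follows that the whole sequence $F^{(j)}_{s,t}u$ is Cauchy, uniformly in $u$. Call its limit $P_{s,t}u\in D_t$.

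Condition (S), applied to chains of zero cost, gives the first bound in (1). Condition (T) with $r=s$, summed over the steps, gives the second. The identity $F^{(j)}_{r,t}F^{(j)}_{s,r}=F^{(j)}_{s,t}$ passes to the limit, because the convergence is uniform and $P_{r,t}$ is continuous. Finally, (10) gives
$$d(P_Ku,F_Ku)\le L|K|\,\Omega(\bar p^{\,j}T)\qquad\text{for }K\in\mathbf p^j[0,T].\tag{11}$$

**Step 2: extension to all times.** A *trajectory* from $u\in D_s$ is an $M$-Lipschitz curve $\gamma$ on $[s,T]$ such that $\gamma(s)=u$, $\gamma(t)\in D_t$ for all $t$, and $\gamma(b)=P_{a,b}\gamma(a)$ for $a\le b$ in $G\cap[s,T]$. Letting $a\downarrow s$ and $b\to t$ shows that two trajectories starting at time $s$ satisfy
$$d(\gamma(t),\tilde\gamma(t))\le L\,d(\gamma(s),\tilde\gamma(s)).$$
In particular, there is at most one trajectory from $u$.

For existence, put $s_j=\min(G_j\cap[s,T])$ and $u_j=F_{s,s_j}u$. By (T), $u_j\to u$. For $b\in G\cap[s,T]$ and large $i\ge j$,
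$$d(P_{s_i,b}u_i,P_{s_j,b}u_j)\le L\big(M(s_j-s_i)+d(u_i,u_j)\big).$$
So $\gamma(b)=\lim_jP_{s_j,b}u_j$ exists in $D_b$. It satisfies $\gamma(b)=P_{a,b}\gamma(a)$ and $d(\gamma(b),u)\le M(b-s)$. Hence it extends to an $M$-Lipschitz curve starting at $u$. For $t>s$, condition (T) and closedness give
$$\gamma(t)=\lim_{b\uparrow t,\ b\in G}F_{b,t}\gamma(b)\in D_t.$$

Set $P_{s,t}u=\gamma(t)$. Restrictions of trajectories are trajectories, so $P$ is a process. It satisfies (1) and extends the process of Step 1.

**Step 3: tangency on all intervals.** Lemma 6 needs subadditivity with constant exactly one. We obtain it by the usual renorming device of taking a supremum over future times. For $I=[s,t]$ put
$$E(I)=\sup_{u\in D_s}\ \sup_{t\le r\le T}d(P_{t,r}F_Iu,P_{s,r}u),$$
with $\sup\emptyset=0$. We check the hypotheses of Lemma 6.

*Hypothesis (a).* Let $s\le t'\le t$, $v=F_{s,t}u$, $v'=F_{s,t'}u$, and
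$$\kappa=2M(t-t')+(t-s)\sigma(t-s).$$
By (T) and (1),
$$d(P_{t,r}v,P_{t',r}v')\le L\,d(v,P_{t',t}v')\le L\kappa\qquad(r\ge t),$$
$$d(v,P_{t',r}v')+d(P_{s,t}u,P_{s,r}u)\le\kappa\qquad(t'\le r\le t).$$
So each distance in the definition of $E([s,t])$ is within $L\kappa$ of one in the definition of $E([s,t'])$, and conversely. Taking $t'=s$ shows that $E$ is finite on short intervals. Then (a) holds with $A=2LM$.

*Hypothesis (b).* Let $\mathcal P$ partition $[s,t]$, and let $(u_i)$ be the exact orbit of $u$ along it. Telescoping through the points $P_{t_i,r}u_i$ gives
$$d(P_{t,r}F_{\mathcal P}u,P_{s,r}u)\le\sum_{J\in\mathcal P}E(J)\qquad(r\ge t).\tag{12}$$
Therefore
$$E(I)\le\sum_{J\in\mathbf qI}E(J)+L|I|\,\omega_{\mathbf q}(|I|),\tag{13}$$
and (b) follows from (C).

*Hypothesis (c).* This follows from (11) and the bound $E(K)\le L\sup_ud(F_Ku,P_Ku)$.

Lemma 6 now gives $E(I)=o(|I|)$, so $P$ is tangent to $F$. Iterating (13) with $\mathbf q=\mathbf p$ gives
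$$E(I)\le\sum_{J\in\mathbf p^nI}E(J)+L|I|\,\Omega(|I|).$$
The sum tends to zero as $n\to\infty$, so $E(I)\le L|I|\,\Omega(|I|)$. Inserting this in (12) with $r=t$ proves (3). ∎

## 5. A stability criterion and proof of Corollary 2

The next criterion allows an additive error, as in the stability estimates for front tracking [BLY].

**Lemma 7.** *Let $L_0\ge1$, $C\ge0$ and $0<\kappa<1$. Suppose that, for infinitely many $n$ and all $s\le t$ in $G_n$,*
$$d(F^{(n)}_{s,t}u,F^{(n)}_{s,t}w)\le L_0\,d(u,w)+C\kappa^n(t-s).$$
*Then (S) holds. If $C=0$, it holds with $L=L_0$ and $\varepsilon_n=0$.*

**Proof.** If $C=0$, put $R=1$. Otherwise choose an integer $R$ with $m^{1/R}\kappa<1$. Put $N=\lceil m^{n/R}\rceil$.

We claim that every chain $w$ along $G_n\cap[s,t]$ with at most $N^j$ steps satisfies
$$d(F^{(n)}_{s,t}w_0,w_{\rm end})\le L_0^j\big(\operatorname{cost}(w)+jNC\kappa^n(t-s)\big).$$
This is clear for $j=0$. For the inductive step, cut a chain of at most $N^{j+1}$ steps into at most $N$ blocks of at most $N^j$ steps each. Let $\tau_i$ be the block endpoints and $v_i$ the values of the chain there. Then
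$$d(F^{(n)}_{\tau_{i-1},t}v_{i-1},F^{(n)}_{\tau_i,t}v_i)\le L_0\,d(F^{(n)}_{\tau_{i-1},\tau_i}v_{i-1},v_i)+C\kappa^n(t-s).$$
Summing over $i$ and using the inductive hypothesis proves the claim.

Since $N^R\ge m^n$, the case $j=R$ covers all chains. One more use of the hypothesis replaces $w_0$ by $u$. This gives (S) with $L=L_0^R$ and $\varepsilon_n=(L_0^RRN+1)CT\kappa^n\to0$. ∎

**Proof of Corollary 2.** A local flow satisfies (T) with $\sigma=0$. Take $\mathbf p=(\frac1{k+1},\frac k{k+1})$, with $k=1$ in case 1. In both cases Lemma 7 gives (S). Also (H$_k$) gives
$$\omega_{\mathbf p}(\ell)\le\tfrac k{k+1}\,\omega\big(\tfrac\ell{k+1}\big),$$
so $\omega_{\mathbf p}$ is Dini. It remains to check the non-lattice condition.

In case 1 take $\mathcal R=\{(\frac12,\frac12),(\theta,1-\theta)\}$. If this family were lattice, then $\theta=2^{-a/N}$ and $1-\theta=2^{-b/N}$ for positive integers $a,b,N$. The numbers $2^{j/N}$, $0\le j<N$, are linearly independent over $\mathbb Q$. Each of $\theta$ and $1-\theta$ is a positive rational multiple of one of them, and their sum is $1$. So $N$ divides both $a$ and $b$, which forces $\theta=\frac12$.

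In case 2 take $\mathcal R=\{\mathbf p\}$. If it were lattice, some positive powers of $k$ and $k+1$ would coincide. This is impossible, since they are coprime and greater than one. ∎

## 6. Proofs of Theorem 3 and Corollary 4

**Proof of Theorem 3.** Fix $s\le t$ and $u\in\mathcal D^2_s$, and put $x(\varepsilon)=F^\varepsilon_{s,t}u$. Locally in $\varepsilon$, this is a composition of a fixed number of maps
$$F_{\min(s+i\varepsilon,t),\ \min(s+(i+1)\varepsilon,t)},$$
with all intermediate points in $\mathcal D$. Hence $x$ is continuous on $(0,\delta]$.

Let $q\in\{2,3\}$, $t_i=s+i\varepsilon$ and $N=\lfloor(t-s)/\varepsilon\rfloor$. The points
$$z_i=F^\varepsilon_{t_i,t_N}F^{\varepsilon/q}_{s,t_i}u,\qquad0\le i\le N,$$
are defined because $u\in\mathcal D^2_s$. They satisfy $d(z_i,z_{i+1})\le\psi(\Delta_q(\varepsilon))$. After time $t_N$ the two polygonals take at most $1+q$ steps in total. Thus
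$$d\big(x(\varepsilon),x(\varepsilon/q)\big)\le\frac{t-s}\varepsilon\,\psi(\Delta_q(\varepsilon))+4\mu(\varepsilon).\tag{14}$$
The last term can be omitted when $(t-s)/\varepsilon$ is an integer.

For $q=2$ and $\varepsilon\le\delta/2$, the sum of the bounds (14) over the steps $2^{-n}\varepsilon$, $n\ge0$, is at most
$$2T\int_0^{2\varepsilon}\frac{\psi(\Delta_2(\ell))}{\ell^2}\,d\ell+\frac4{\ln2}\int_0^{2\varepsilon}\frac{\mu(\ell)}\ell\,d\ell.$$
So $y(\varepsilon)=\lim_nx(2^{-n}\varepsilon)$ exists locally uniformly on $(0,\infty)$ and is continuous. Moreover $d(x(\varepsilon),y(\varepsilon))\to0$ as $\varepsilon\to0$, uniformly in $s,t,u$.

Clearly $y(\varepsilon/2)=y(\varepsilon)$. By (14) with $q=3$, also $y(\varepsilon/3)=y(\varepsilon)$. The set $\{2^a3^b:a,b\in\mathbb Z\}$ is dense in $(0,\infty)$, so $y$ is constant. This proves the uniform convergence. Summing (14) with $q=2$ over $\varepsilon=2^{-n}|I|$ proves (4).

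Following [CG], define
$$D_s=\{u\in\mathcal D^2_s:\ P_{s,r}u\in\mathcal D^2_r\text{ for all }r\in[s,T]\}.$$
Each $\mathcal D^2_r$ is closed, because $F$ is continuous and $\mathcal D$ is closed. If $u\in\mathcal D^3_s$, then $F^\varepsilon_{s,r}u\in\mathcal D^2_r$ for all $\varepsilon$ and $r$. Hence $u\in D_s$.

Now let $u\in D_s$ and $s<r\le t$. For $\varepsilon=(r-s)/n$ we have $F^\varepsilon_{s,t}u=F^\varepsilon_{r,t}F^\varepsilon_{s,r}u$. Therefore
$$d(F^\varepsilon_{s,t}u,F^\varepsilon_{r,t}P_{s,r}u)\le\psi\big(d(F^\varepsilon_{s,r}u,P_{s,r}u)\big)\to0\qquad(n\to\infty).$$
This gives $P_{s,t}u=P_{r,t}P_{s,r}u$, which in turn shows that $P_{s,r}u\in D_r$. ∎

**Proof of Corollary 4.** Let $M$ be the Lipschitz constant of $F$ in $t$. Take
$$\mu(\ell)=M\ell,\qquad\psi(x)=Lx,\qquad\Delta_2(\ell)=\tfrac\ell2\,\omega(\tfrac\ell2).$$
Split an interval of length $3\tau$ in the ratio $1:2$, and then halve the second piece. The total error is $o(\tau)+\tau\omega(\tau)$, so we may take $\Delta_3(\ell)=o(\ell)$.

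Theorem 3 applies. The bounds (1) hold for the polygonals and pass to the limit. The right side of (4) equals
$$\frac{L|I|}2\sum_{n\ge1}\omega(2^{-n}|I|)\le\frac{L|I|}{2\ln2}\int_0^{|I|}\frac{\omega(\xi)}\xi\,d\xi.$$
If $\tilde P$ is another tangent process on the same sets, then $\tilde P$ is tangent to $P$. Estimate (9), with $\tilde P$ in place of $F$ and the mesh tending to zero, gives $\tilde P=P$. ∎

## 7. Proof of Theorem 5, and a strictness example

In all examples $f(0)=0$. The uniform polygonal with $n$ steps on $[0,1]$ is translation by $nf(1/n)$. By (9), it suffices to show that this sequence diverges. We use the fact that if $x_n\to\infty$ and $x_{n+1}-x_n\to0$, then $\sin x_n$ and $\cos x_n$ both have $1$ and $-1$ as limit points.

**Case 1.** This generalizes the log-periodic example of [CG, §2.1]. If all entries are integer powers of $\rho$, take
$$f(\ell)=\ell\sin(2\pi\ln\ell/\ln\rho).$$
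This function is Lipschitz, and $f(q_i\ell)=q_if(\ell)$ for every entry $q_i$ of every $\mathbf q\in\mathcal R$. So all these defects vanish. But $nf(1/n)=\sin(2\pi\ln n/|\ln\rho|)$ diverges.

**Case 2.** Put
$$\Phi(\ell)=\int_\ell^1\min(\omega(\xi),1)\,\frac{d\xi}\xi,\qquad f(\ell)=\ell\sin\Phi(\ell).$$
Then $f$ is $2$-Lipschitz, and
$$|f(\ell)-f(\theta\ell)-f((1-\theta)\ell)|\le\ell\,\omega(\ell)\Big(\theta\ln\frac1\theta+(1-\theta)\ln\frac1{1-\theta}\Big)\le\ell\,\omega(\ell).$$
Since $\omega$ is not Dini, $\Phi(1/n)\to\infty$, and the increments of this sequence tend to zero. So $nf(1/n)=\sin\Phi(1/n)$ diverges.

**Case 3.** We use the zeros of $g(z)=\sum_jp_j^z-1$, which are the complex dimensions of [LF]. By Dirichlet's simultaneous approximation theorem, there are $y_n\to\infty$ with $p_j^{iy_n}\to1$ for all $j$. Then $g(z+iy_n)\to g(z)$ locally uniformly.

Since $g(1)=0$, Hurwitz's theorem gives a zero $z=x+iy$ of $g$ with $x>\alpha$ and $y>0$. Also $x\le1$, because $1\le\sum_jp_j^x$. The function $f(\ell)=\operatorname{Re}\ell^z$ is $x$-Hölder on $[0,1]$ and satisfies $\sum_jf(p_j\ell)=f(\ell)$. But $nf(1/n)=n^{1-x}\cos(y\ln n)$ diverges. ∎

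**The hypotheses of Corollary 4 are strictly weaker than those of [CG].** Take $T=\delta=\frac12$ and $F_Iu=u+f(|I|)$, where
$$f(\ell)=\frac{\ell\,\sin(2\pi\log_2\ell)}{\ln(1/\ell)}.$$
This is a local flow satisfying (U). Condition (H$_1$) holds with the Dini function $\omega(\tau)=C/\ln^2\tau$. The left side of (H$_2$) is $o(\tau)$, because $f(\ell)=o(\ell)$. So Corollary 4 applies.

At $\tau=2^{-n}$, however, $f(\tau)=f(2\tau)=0$ and $|f(3\tau)|\ge c\tau/n$. Thus (H$_2$) forces $\omega(2^{-n})\ge c/(2n)$, and it fails for every Dini $\omega$.

## 8. Scope

Theorem 1 characterizes tangency to processes that are Lipschitz in time. Theorem 3 allows rougher time dependence, but it assumes stability, whereas [B, BL] also give regularity conditions that imply stability.

In Corollary 2(2), stability is imposed on the grids of the chosen rule. In the form (S), this is necessary. I do not know whether it follows from (U) together with a single (H$_k$), $k\ge2$.
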